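# A positive commutator proof that q-Gaussian algebras are factors without property Γ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Śniady proved that the $q$-Gaussian von Neumann algebra is a $\mathrm{II}_1$ factor without property $\Gamma$ when the number of generators exceeds a constant depending on $q$. We deduce this, with a better constant, from one commutator identity and the triangle inequality. A further page of the same method gives the optimal range, two or more generators for every $-1<q<1$, with an explicit spectral gap.

## 1. Introduction

Let $-1<q<1$ and let $H_{\mathbb R}$ be a real Hilbert space of any dimension. Let $M=\Gamma_q(H_{\mathbb R})$ be the von Neumann algebra generated by the $q$-Gaussians $s(e)$, $e\in H_{\mathbb R}$. Write $\tau$ for its trace and $\|x\|_2=\tau(x^*x)^{1/2}$. Throughout,
$$p=|q|,\qquad \kappa=\frac{1-q}{1-p}.$$

**Theorem 1.** *Let $e_1,\dots,e_d\in H_{\mathbb R}$ be orthonormal, with $d>\kappa$. Then for all $x\in M$,*
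$$\|x-\tau(x)\|_2\le \frac{2}{(d-\kappa)(1-p)^{3/2}}\sum_{i=1}^d\|[s(e_i),x]\|_2 .$$
*Consequently, $M$ is a $\mathrm{II}_1$ factor without property $\Gamma$ whenever $\dim H_{\mathbb R}>\kappa$, including when the dimension is infinite.*

This contains the main theorem of [Śn] and improves its threshold. The estimates in [Śn] need at least $d>4/(1-p)$, whereas $\kappa<2/(1-p)$, and $\kappa=1$ for all $q\ge0$.

Theorem 1 already covers two generators when $q>-1/3$. The following supplement, which is not needed for Śniady's theorem, covers all $q$.

**Theorem 2.** *Let $e_1,e_2\in H_{\mathbb R}$ be orthonormal. Then for all $x\in M$,*
$$\|x-\tau(x)\|_2\le \frac{10}{(1-p)^{3}}\Big(\|[s(e_1),x]\|_2+\|[s(e_2),x]\|_2\Big).$$
*Consequently, $M$ is a $\mathrm{II}_1$ factor without property $\Gamma$ whenever $\dim H_{\mathbb R}\ge2$.*

This range is optimal, since $M$ is abelian in dimension one.

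### Previous results

Bożejko, Kümmerer and Speicher [BKS] proved factoriality in infinite dimension. Ricard [Ri] proved it in every dimension at least two, using the Wick formula and a weakly null sequence of unitaries. These results do not address property $\Gamma$. The main known routes to its absence are the following.

- **Śniady's proof [Śn]**, for large or infinite dimension, is the shortest that I know of. It splits the commutator map into creation and annihilation parts, and bounds the creation part from below by constructing an approximate left inverse. It rests on a two-sided comparison of the $q$-symmetrizers,
$$\omega(q)\,(1\otimes P^{(n)})\le P^{(n+1)}\le (1-p)^{-1}(1\otimes P^{(n)}),\qquad \omega(q)>0.$$
The upper bound is elementary [BS91, BS94]. The lower bound is a separate theorem of Bożejko [Bo]. Houdayer and Isono [HI] adapted this proof to $q$-Araki–Woods algebras; see [KW] for the final result in that setting.

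- **Strong solidity**, proved by Avsec [Av] in finite dimension, excludes property $\Gamma$ when combined with factoriality and Nou's non-injectivity theorem [No].

- **Conjugate variables** were constructed by Miyagawa and Speicher [MS] for all $q$ in finite dimension, by a combinatorial expansion whose estimates also use [Bo]. Dabrowski's theorem [Da] then excludes property $\Gamma$ for $2\le\dim H_{\mathbb R}<\infty$. Amrutam, Jekel and Wasilewski [AJW] recently derived from [MS] a spectral gap inequality involving all the generators.

### What is new

The qualitative conclusions of both theorems are therefore known. The contribution is the proof. I also have not seen the explicit constants in the literature.

Theorem 1 comes from the identity
$$\sum_{i=1}^d[a_i,X_i]=d(1-q^N)-(1-q)\sum_{i=1}^d a_i^*a_i .$$
Here $a_i$ is an annihilation operator, $X_i$ is the map $x\mapsto[s(e_i),x]$, and $N$ is the number operator. Off the vacuum, the first term on the right grows linearly in $d$, while the second is bounded independently of $d$.

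That bound is the only estimate needed. It is a form of the elementary upper bound above, and we prove it directly. Bożejko's lower bound, approximate inverses, Wick products and conjugate variables are not used or reproved. We quote only the construction of $(M,\tau)$.

Positive commutators are a classical tool in spectral theory [Pu]. Their use here is close in spirit to Voiculescu's dual systems [Vo] and to Dabrowski's inequality [Da]. The commutator $q^N$ between left annihilation and right creation was used by Shlyakhtenko [Sh] to estimate free entropy dimension.

## 2. Setting

We recall the construction from [BS91, BS94]. Let $H$ be the complexification of $H_{\mathbb R}$, with inner products linear in the second variable. The form
$$\langle g_1\otimes\dots\otimes g_n,\;h_1\otimes\dots\otimes h_n\rangle=\sum_{\sigma\in S_n}q^{\operatorname{inv}\sigma}\prod_k\langle g_k,h_{\sigma(k)}\rangle$$
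is positive definite on the algebraic tensor power $H^{\otimes n}$. Let $\mathcal F_n$ be the completion, let $\mathcal F_0=\mathbb C\Omega$, and let $\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$.

For $e\in H_{\mathbb R}$, the creation operators $a(e)^*\xi=e\otimes\xi$ and $b(e)^*\xi=\xi\otimes e$ are bounded. We have $a(e)\Omega=b(e)\Omega=0$ and
$$a(e)(h_1\otimes\dots\otimes h_n)=\sum_{k=1}^n q^{k-1}\langle e,h_k\rangle\, h_1\otimes\dots\otimes\widehat{h_k}\otimes\dots\otimes h_n, \tag{1}$$
where the hat marks an omitted factor. The algebra $M$ is generated by the operators $s(e)=a(e)+a(e)^*$. The state $\tau(x)=\langle\Omega,x\Omega\rangle$ is a faithful normal trace on $M$.

Let $Q=q^N$ be the operator that acts on $\mathcal F_n$ as the scalar $q^n$, with $Q\Omega=\Omega$. Then
$$a(e)a(f)^*=\langle e,f\rangle+q\,a(f)^*a(e),\qquad [a(e),b(f)^*]=\langle e,f\rangle Q,\qquad [a(e),b(f)]=0. \tag{2}$$
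The first two relations follow by splitting off the first and the last term of (1), respectively. The third holds because left and right creation commute.

Write $a_i=a(e_i)$, $b_i=b(e_i)$, and
$$X_i=a_i+a_i^*-b_i-b_i^* .$$
By (2), $b_i+b_i^*$ commutes with every $s(e)$, hence with $M$. Since $(b_i+b_i^*)\Omega=e_i=s(e_i)\Omega$, we get
$$X_i\,x\Omega=[s(e_i),x]\,\Omega\qquad(x\in M). \tag{3}$$

Below, $K$ denotes an arbitrary finite-dimensional subspace of $H$ containing the chosen vectors $e_i$. The union of the spaces $K^{\otimes n}$ is dense in $\mathcal F_n$, so it suffices to check operator inequalities on these spaces.

## 3. Proof of Theorem 1

Put $A=\sum_{i=1}^d a_i^*a_i$. By (2),
$$[a_i,X_i]=[a_i,a_i^*]-[a_i,b_i^*]=1-(1-q)a_i^*a_i-Q. \tag{4}$$

Let $\Pi$ be the orthogonal projection of $H$ onto the span of $e_1,\dots,e_d$. By (1),
$$A(h_1\otimes\dots\otimes h_n)=\sum_{k=1}^n q^{k-1}\,\Pi h_k\otimes h_1\otimes\dots\otimes\widehat{h_k}\otimes\dots\otimes h_n .$$
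The $k$-th term is $q^{k-1}$ times a contraction for the *undeformed* Hilbert tensor norm. So every eigenvalue of $A$ on $K^{\otimes n}$ has modulus at most $1+p+\dots+p^{n-1}$. Eigenvalues do not depend on the inner product, and $A$ is self-adjoint for the deformed one. Hence
$$A\le\frac{1-|Q|}{1-p},\qquad\text{and in particular}\qquad \|a_i\|\le(1-p)^{-1/2}.$$

Summing (4) now gives
$$\sum_{i=1}^d[a_i,X_i]=d(1-Q)-(1-q)A\ \ge\ (d-\kappa)(1-|Q|). \tag{5}$$

Since $X_i$ is self-adjoint, every bounded operator $Y$ satisfies
$$|\langle\xi,[Y,X_i]\xi\rangle|=|\langle Y^*\xi,X_i\xi\rangle-\langle X_i\xi,Y\xi\rangle|\le2\|Y\|\,\|\xi\|\,\|X_i\xi\|. \tag{6}$$
On $\Omega^\perp$ we have $|Q|\le p$. So (5) and (6) give
$$(d-\kappa)(1-p)\,\|\xi\|\le\frac{2}{\sqrt{1-p}}\sum_{i=1}^d\|X_i\xi\|\qquad(\xi\perp\Omega).$$
Taking $\xi=(x-\tau(x))\Omega$ and using (3) proves the stated inequality.

The inequality shows that central elements are scalars, so $M$ is a finite factor. The vectors $s(e_1)^n\Omega$ have top-degree terms $e_1^{\otimes n}$ and are thus linearly independent. So $M$ is infinite-dimensional, hence of type $\mathrm{II}_1$. Finally, property $\Gamma$ would provide unitaries $u$ with $\tau(u)=0$ and $\sum_i\|[s(e_i),u]\|_2$ arbitrarily small. The inequality forbids this, because $\|u-\tau(u)\|_2=1$. ∎

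This completes the proof of Śniady's theorem.

## 4. Proof of Theorem 2

For $q\ge0$, apply Theorem 1 with $d=2$ and $\kappa=1$. Assume from now on that $q=-p<0$. Then $a_ia_i^*=1+qa_i^*a_i\le1$, so $\|a_i\|\le1$. Put
$$T_i=[a_i,a_i^*]=1-(1-q)a_i^*a_i\qquad(i=1,2).$$
These operators are self-adjoint and preserve degree, so they commute with $Q$. From (2) and the definition of $Q$,
$$a_iT_i=qT_ia_i,\qquad a_iQ=qQa_i. \tag{7}$$

We will add a cubic correction to $a_i$ that turns the commutator $T_i-Q$ in (4) into $(T_i-Q)T_i$.

### Step 1. The corrected commutator

Drop the index $i$. Write $\delta(Z)=[Z,X]$ and $S=T-Q$. By (4) and its adjoint, $\delta(a)=S$ and $\delta(a^*)=-S$. By (7), $aS=qSa$ and $Sa^*=qa^*S$. The Leibniz rule gives
$$\delta(a^3)=(1+q+q^2)\,Sa^2,\qquad \delta(a^*a^2)=-Sa^2+(1+q)\,a^*Sa .$$
Therefore the operator
$$Y=a-\frac{q(1-q)}{1+q}\Big(a^*a^2+\frac{a^3}{1+q+q^2}\Big)$$
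satisfies
$$\delta(Y)=S-q(1-q)\,a^*Sa=S-(1-q)\,Sa^*a=ST .$$
Restoring the index and using $2QT_i\le Q^2+T_i^2$, we obtain
$$[Y_i,X_i]=T_i^2-QT_i\ \ge\ \tfrac12\,(T_i^2-Q^2). \tag{8}$$
Since $1+q+q^2\ge3/4$, we also have
$$\|Y_i\|\le1+\frac73\cdot\frac{p(1+p)}{1-p}\le\frac73\cdot\frac{1+p}{1-p}. \tag{9}$$

### Step 2. A bound for each $1-T_i^2$

Fix $n\ge1$ and put
$$\beta=1-q^{2n},\qquad E=\bigoplus_{m\le n}K^{\otimes m},\qquad B_i=1-T_i^2 .$$
The finite-dimensional space $E$ is invariant under $a_i$ and $T_i$.

The eigenvalues of $T_i$ on $K^{\otimes m}$ lie in $\{1,q,\dots,q^m\}$, by induction on $m$. Indeed, suppose $T_i\xi=\lambda\xi$ with $0\ne\xi\in K^{\otimes m}$. If $a_i\xi=0$, then $\lambda=1$. Otherwise, (7) shows that $a_i\xi\in K^{\otimes(m-1)}$ is an eigenvector with eigenvalue $\lambda/q$. It follows that
$$0\le B_i\le\beta\quad\text{on }E. \tag{10}$$

### Step 3. A better bound for the sum

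We claim that
$$B:=B_1+B_2\le(1+p)\beta\quad\text{on }E. \tag{11}$$
Expanding $T_i^2$ by (2) gives
$$B_i=c_1\,a_i^*a_i+c_2\,(a_i^*)^2a_i^2,\qquad c_1=1-q^2>0,\qquad c_2=-q(1-q)^2>0 .$$
Thus (10) says that $\sum_{k=1}^2c_k\|a_i^k\eta\|^2\le\beta\|\eta\|^2$ for $\eta\in E$. Also, (2) gives $a_1^j(a_2^*)^k=q^{jk}(a_2^*)^ka_1^j$. So for $\xi\in E$,
$$
\begin{aligned}
2\,|\langle B_1\xi,B_2\xi\rangle|
&=2\,\Big|\sum_{j,k=1}^2c_jc_k\,q^{jk}\,\langle a_2^ka_1^j\xi,\;a_1^ja_2^k\xi\rangle\Big|\\
&\le p\sum_{j,k=1}^2c_jc_k\big(\|a_2^ka_1^j\xi\|^2+\|a_1^ja_2^k\xi\|^2\big)\\
&\le p\beta\Big(\sum_{j=1}^2c_j\|a_1^j\xi\|^2+\sum_{k=1}^2c_k\|a_2^k\xi\|^2\Big)
=p\beta\,\langle\xi,B\xi\rangle .
\end{aligned}
$$
By (10) we also have $\|B_i\xi\|^2\le\beta\langle\xi,B_i\xi\rangle$. Adding these bounds gives
$$\|B\xi\|^2\le(1+p)\beta\,\langle\xi,B\xi\rangle .$$
Applying this to the eigenvectors of $B$ on $E$ proves (11).

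### Conclusion

The operator $[Y_1,X_1]+[Y_2,X_2]$ preserves degree, by the identity in (8). On $\mathcal F_n$ with $n\ge1$, (8) and (11) give
$$[Y_1,X_1]+[Y_2,X_2]\ \ge\ \tfrac12(2\beta-B)\ \ge\ \tfrac12(1-p)\beta\ \ge\ \tfrac12(1-p)^2(1+p).$$
The last bound therefore holds on all of $\Omega^\perp$. By (6) and (9),
$$\|\xi\|\le\frac{28}{3(1-p)^3}\big(\|X_1\xi\|+\|X_2\xi\|\big)\qquad(\xi\perp\Omega).$$
Take $\xi=(x-\tau(x))\Omega$ and use (3) to get the stated inequality. That $M$ is a $\mathrm{II}_1$ factor without property $\Gamma$ follows exactly as in Section 3. ∎
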